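\documentclass[leqno,12pt]{amsart}
\usepackage{a4,amssymb,amsfonts,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\absdot}{\lvert\,\cdot\,\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert #1\bigr\rVert}
\newcommand{\opnorm}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\one}{\mathbf{1}}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Hardy inequalities by rearrangement]
{Hardy inequalities on stratified Lie groups\\ by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stratified group, Hardy's inequality, heat kernel, rearrangement,
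uncertainty principle}
\subjclass{primary 42B37; secondary 43A80, 26D15}

\begin{abstract}
Let $L$ be a sub-Laplacian on a stratified Lie group $G$ of homogeneous
dimension $Q$. Ciatti, Cowling and Ricci proved that
$f\mapsto \absdot^{-\alpha}L^{-\alpha/2}f$ is bounded on $L^p(G)$ when
$0<\alpha<Q/p$, with norm at most $1+C\alpha+O(\alpha^2)$ for a special
homogeneous norm $\absdot$. We obtain both assertions from one short
computation, which reduces them to Hardy's inequality on the half-line. It uses
only the mass and the supremum of the heat kernel and the measure of balls, and
gives an explicit constant for every homogeneous norm. The logarithmic
uncertainty inequality follows, also with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

Hardy's inequality, which dates from the 1920s, says that the averages of a
function on $\RR^+$ are not much larger than the function itself. With a power
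weight, it reads
\begin{equation}\label{eq:hardy}
\Bigl\lVert s^{b-1}\int_0^s\phi(\sigma)\,d\sigma\Bigr\rVert_q
\le \frac{1}{1/q'-b}\,\norm{s^b\phi}_q\ ,
\end{equation}
where $\phi\ge0$, $1<q<\infty$ and $b<1/q'$; see
\cite[Theorems 327 and 330]{HLP}. The proof takes a line: the function on the
left is $\int_0^1\tau^{-b}(s\tau)^b\phi(s\tau)\,d\tau$, so Minkowski's
inequality gives the constant $\int_0^1\tau^{-b-1/q}\,d\tau$.

In $\RR^n$, a fractional counterpart of \eqref{eq:hardy} is the $L^p$
boundedness of $\absdot^{-\alpha}(-\Delta)^{-\alpha/2}$ for $0<\alpha<n/p$.
This is a case of a theorem of Stein and Weiss \cite{SW}, and Herbst
\cite{Herbst} computed the operator norm. The norm tends to $1$ with finite
slope as $\alpha\to0+$, and Beckner \cite{Beckner} showed that differentiating
such an estimate at $\alpha=0$ produces a logarithmic uncertainty principle.

Ciatti, Cowling and Ricci \cite{CCR} carried this over to a stratified group
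$G$, with homogeneous dimension $Q$, sub-Laplacian $L$ and homogeneous norm
$\absdot$. Their Theorem~A states that the operator
\[
T_\alpha f=\absdot^{-\alpha}L^{-\alpha/2}f
\]
is bounded on $L^p(G)$ when $1<p<\infty$ and $0<\alpha<Q/p$, and that
\begin{equation}\label{eq:small}
\opnorm{T_\alpha}_{p,p}\le 1+C\alpha+O(\alpha^2)
\end{equation}
for a norm $\absdot_0$ built from the heat kernel. They prove boundedness by
Schur's test. To reach \eqref{eq:small}, they continue the Riesz potentials
analytically as distributions, expand them in $\alpha$, and express the kernel
of $\log L$ in terms of $\absdot_0$.

There are other proofs of boundedness. Ruzhansky and Yessirkegenov \cite{RY}
treat graded groups, using pointwise kernel bounds and integral Hardy
inequalities. Kassymov, Ruzhansky and Suragan \cite{KRS} prove the Stein--Weiss
inequality on homogeneous groups, by splitting the kernel into three regions and
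decomposing one of them dyadically. Boundedness also follows from O'Neil's
convolution theorem for Lorentz spaces \cite{ONeil}, and Vigneron
\cite{Vigneron} obtains the first order Hardy inequality by integration by
parts. These results do not include \eqref{eq:small}, and the only earlier proof
of that estimate known to us is the one in \cite{CCR}.

In this paper we deduce the whole theorem directly from \eqref{eq:hardy}. Write
$M$ for the supremum of the heat kernel at time $1$, and $V$ for the measure of
the unit ball of $\absdot$. Put
\begin{equation}\label{eq:K}
K_p(\alpha)=\frac{(MV)^{\alpha/Q}}{\Gamma(1+\alpha/2)}
\Bigl(1+\frac{pp'\alpha}{Q-p\alpha}\Bigr)
\quad\text{and}\quad
C_p=\frac{pp'+\log(MV)}{Q}+\frac\gamma2\ ,
\end{equation}
where $\gamma=-\Gamma'(1)$ is Euler's constant.

\begin{theorema}
Let $\absdot$ be any homogeneous norm on $G$, and let $1<p<\infty$ and
$0<\alpha<Q/p$. Then $T_\alpha$ has a unique bounded extension from
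$C_c^\infty(G)$ to $L^p(G)$, and $\opnorm{T_\alpha}_{p,p}\le K_p(\alpha)$. In
particular,
\[
\opnorm{T_\alpha}_{p,p}\le1+C_p\alpha+O(\alpha^2)
\quad\text{as $\alpha\to0+$}\ .
\]
\end{theorema}

Differentiation gives Theorem~B of \cite{CCR}, now with a value for the
constant.

\begin{theoremb}
Let $\absdot$ be any homogeneous norm on $G$, and let $1<p<\infty$. Every
$f\in C_c^\infty(G)$ satisfies
\[
\int_G(\log|x|)\,|f|^p\,dx
+\Re\int_G(\log L^{1/2}f)\,\bar f\,|f|^{p-2}\,dx
\ge-C_p\norm{f}_p^p\ .
\]
\end{theoremb}

The proof of Theorem~A consists of two elementary lemmas, each checked on
indicator functions, and an integration in time. It needs no analytic
continuation, Schur test, interpolation or decomposition of $G$. Nor does it use
the spatial decay or smoothness of any kernel, or a triangle inequality for
$\absdot$.

The tools are classical, and the argument closest to ours is O'Neil's.
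Lemma~\ref{lem:kernel} is a bilinear form of a special case of his
rearrangement lemma for convolutions \cite{ONeil}. Reducing a bilinear estimate
to level sets and taking the best of the trivial bounds is the method by which
Lieb and Loss prove the Hardy--Littlewood--Sobolev inequality
\cite[Section~4.3]{LL}, and Lemma~\ref{lem:weight} is an instance of the bathtub
principle \cite[Section~1.14]{LL}. Playing a heat kernel bound against volume
growth is the approach of Ciatti, Ricci and Sundari \cite{CRS} to uncertainty
inequalities in $L^2$. What we add is the observation that, if the estimate is
kept in bilinear form, then \eqref{eq:hardy} is needed only for a term that
carries a factor $\alpha$. This is why \eqref{eq:small} requires no extra work;
see Remark~\ref{rem:oneil}.

The lemmas are in Section~\ref{sec:riesz}, and Theorems A and B are proved in
Sections~\ref{sec:hardy} and~\ref{sec:log}. We do not revisit the
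Heisenberg--Pauli--Weyl and Landau--Kolmogorov inequalities of \cite{CCR}.

Throughout, $q'$ is the index conjugate to $q$. Norms of functions of the
variable $s$ are taken on $\RR^+$ with Lebesgue measure. Integrals of
nonnegative functions may be infinite, and are interchanged by Tonelli's
theorem.

\section{Riesz potentials and rearrangements}\label{sec:riesz}

Let $G$ be a stratified group. Thus $G$ is connected and simply connected, and
its Lie algebra is graded as $\lieg_1\oplus\dots\oplus\lieg_\ell$ and generated
by $\lieg_1$. The dilation $\delta_R$ acts on $\lieg_j$ as multiplication by
$R^j$. It multiplies the Haar measure $m$, also written $dx$, by $R^Q$, where
$Q=\sum_j j\dim\lieg_j$. The measure $m$ is invariant under left and right
translations and under inversion.

A homogeneous norm is a continuous function $\absdot\colon G\to[0,\infty)$ that
vanishes only at the identity and satisfies $|\delta_Rx|=R|x|$. Its unit ball
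has finite positive measure $V$, and by dilation
\begin{equation}\label{eq:volume}
m\{x\in G:|x|\le R\}=VR^Q\ .
\end{equation}

Let $L=-\sum_jX_j^2$, where the $X_j$ form a basis of $\lieg_1$. We use the
following standard description of the heat semigroup (see
\cite[Theorem~3.1]{Folland} and \cite[Chapter~1]{FS}): there is a nonnegative
Schwartz function $k_1$ of integral $1$ such that
\[
e^{-tL}f(x)=f*k_t(x)=\int_Gf(y)\,k_t(y^{-1}x)\,dy\ ,
\qquad k_t=t^{-Q/2}\,k_1\circ\delta_{t^{-1/2}}\ .
\]
With $M=\norm{k_1}_\infty$, it follows that
\begin{equation}\label{eq:heat}
0\le k_t\le Mt^{-Q/2}
\quad\text{and}\quad
\int_Gk_t\,dx=1\ .
\end{equation}
For $0<\alpha<Q$, the Riesz potential is defined, as in \cite{CCR}, by
\begin{equation}\label{eq:riesz}
L^{-\alpha/2}f=\frac1{\Gamma(\alpha/2)}\int_0^\infty
t^{\alpha/2}\,f*k_t\,\frac{dt}t\ .
\end{equation}
This makes sense, with values in $[0,\infty]$, for every measurable $f\ge0$.

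The decreasing rearrangement of a measurable function $f\ge0$ on $G$, and its
average, are the functions on $\RR^+$ given by
\[
f^*(s)=\inf\bigl\{\lambda\ge0:m\{f>\lambda\}\le s\bigr\}
\quad\text{and}\quad
f^{**}(s)=\frac1s\int_0^sf^*(\sigma)\,d\sigma\ .
\]
If $E_\lambda=\{f>\lambda\}$, then $f^*(s)>\lambda$ exactly when
$s<m(E_\lambda)$. Hence, for $1\le q<\infty$,
\begin{equation}\label{eq:layers}
f^q=\int_0^\infty q\lambda^{q-1}\one_{E_\lambda}\,d\lambda
\quad\text{and}\quad
(f^*)^q=\int_0^\infty q\lambda^{q-1}\one_{(0,m(E_\lambda))}\,d\lambda\ .
\end{equation}
In particular, $\norm{f^*}_q=\norm f_q$.

The first lemma transfers the heat kernel to the half-line.

\begin{lemma}\label{lem:kernel}
Let $r>0$, and suppose that $0\le k\le1/r$ and $\int_Gk\,dx\le1$. Then, for all
measurable $f,h\ge0$,
\[
\int_G(f*k)\,h\,dx\le\int_r^\infty f^*(s)\,h^*(s)\,ds+r\,f^{**}(r)\,h^{**}(r)\ .
\]
\end{lemma}

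\begin{proof}
The left side is bilinear in $(f,h)$ and the right side is bilinear in
$(f^*,h^*)$. By \eqref{eq:layers} with $q=1$, it is therefore enough to take
$f=\one_A$ and $h=\one_B$. Put $u=m(A)$ and $v=m(B)$. Integrating first in $x$,
integrating first in $y$, or using the bound for $k$, we see that
\[
\int_B\int_Ak(y^{-1}x)\,dy\,dx\le\min\{u,\,v,\,uv/r\}\ .
\]
The right side in the lemma is
\[
\bigl(\min\{u,v\}-r\bigr)_++\frac1r\min\{u,r\}\min\{v,r\}\ .
\]
This equals $uv/r$ if $\max\{u,v\}\le r$, and equals $\min\{u,v\}$ otherwise.
\end{proof}

The second lemma does the same for the weight.

\begin{lemma}\label{lem:weight}
Let $a>0$ and $1\le q<\infty$. Then, for all measurable $h\ge0$,
\[
\norm{s^ah^*}_q\le V^a\bignorm{\absdot^{aQ}h}_q\ .
\]
\end{lemma}

\begin{proof}
Put $\rho=V\absdot^Q$ and $c=aq$. After taking $q$th powers and using
\eqref{eq:layers}, we need only consider $h=\one_E$. By \eqref{eq:volume},
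$m\{\rho\le\sigma\}=\sigma$, so
\begin{align*}
\int_E\rho^c\,dx
&=\int_0^\infty c\sigma^{c-1}\,m\bigl(E\cap\{\rho>\sigma\}\bigr)\,d\sigma\\
&\ge\int_0^{m(E)}c\sigma^{c-1}\bigl(m(E)-\sigma\bigr)\,d\sigma
=\int_0^{m(E)}s^c\,ds\ .\qedhere
\end{align*}
\end{proof}

\section{Hardy inequalities}\label{sec:hardy}

We now prove Theorem~A, with $K_p$ and $C_p$ as in \eqref{eq:K}.

\begin{theorem*}
If $1<p<\infty$ and $0<\alpha<Q/p$, then $T_\alpha$ has a unique bounded
extension to $L^p(G)$, and $\opnorm{T_\alpha}_{p,p}\le K_p(\alpha)$. Moreover,
$K_p(\alpha)=1+C_p\alpha+O(\alpha^2)$ as $\alpha\to0+$.
\end{theorem*}

\begin{proof}
Put $a=\alpha/Q$, so that $0<a<1/p$, and let $f,h\ge0$. By \eqref{eq:heat},
Lemma~\ref{lem:kernel} applies to $k_t$ with $r=t^{Q/2}/M$. We take $r$ as the
variable of integration in \eqref{eq:riesz}. Since $t^{\alpha/2}=(Mr)^a$ and
$dt/t=(2/Q)\,dr/r$,
\begin{equation}\label{eq:key}
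\begin{aligned}
\frac{\Gamma(1+\alpha/2)}{M^a}\int_G(L^{-\alpha/2}f)\,h\,dx
&\le\int_0^\infty ar^{a-1}
\Bigl(\int_r^\infty f^*h^*\,ds+r\,f^{**}(r)\,h^{**}(r)\Bigr)dr\\
&=\int_0^\infty s^a\bigl(f^*h^*+a\,f^{**}h^{**}\bigr)\,ds\ .
\end{aligned}
\end{equation}
Hardy's inequality \eqref{eq:hardy}, with $(q,b)$ equal to $(p,0)$ and to
$(p',a)$, gives
\[
\norm{f^{**}}_p\le p'\,\norm{f^*}_p
\quad\text{and}\quad
\norm{s^ah^{**}}_{p'}\le\frac1{1/p-a}\,\norm{s^ah^*}_{p'}\ .
\]
By H\"older's inequality, the last integral in \eqref{eq:key} is thus at most
\[
\Bigl(1+\frac{ap'}{1/p-a}\Bigr)\norm{f^*}_p\,\norm{s^ah^*}_{p'}\ .
\]
Since $\norm{f^*}_p=\norm f_p$, Lemma~\ref{lem:weight} now yields
\begin{equation}\label{eq:dual}
\int_G(L^{-\alpha/2}f)\,h\,dx
\le K_p(\alpha)\,\norm f_p\,\bignorm{\absdot^\alpha h}_{p'}\ .
\end{equation}
Taking $h=\absdot^{-\alpha}g$, and then the supremum over $g\ge0$ with
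$\norm g_{p'}\le1$, we get $\norm{T_\alpha f}_p\le K_p(\alpha)\norm f_p$.

For complex-valued $f\in L^p(G)$, this estimate for $|f|$ shows that
\eqref{eq:riesz} converges absolutely almost everywhere, and
$|T_\alpha f|\le T_\alpha|f|$. So we have a bounded extension, which is unique
because $C_c^\infty(G)$ is dense. Finally, the function $K_p$ in \eqref{eq:K} is
analytic near $0$, with $K_p(0)=1$ and $K_p'(0)=C_p$.
\end{proof}

\begin{remark}\label{rem:oneil}
When $h$ is an indicator function, Lemma~\ref{lem:kernel} amounts to
$(f*k)^{**}(s)\le f^{**}(\max\{r,s\})$, which is O'Neil's estimate for such a
kernel. If we integrated this in $t$, the leading term would be $s^af^{**}(s)$,
and \eqref{eq:hardy} would cost a factor $p'$ that persists as $\alpha\to0+$. In
\eqref{eq:key}, the leading term involves $f^*$ and $h^*$ only, and the averages
come multiplied by $a$.
\end{remark}

\begin{remark}
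The norm for which \eqref{eq:small} is stated in \cite{CCR} is defined by
$|x|_0^{-Q}=\int_0^\infty k_t(x)\,dt/t$. The integral of this function over
$\{1<|x|_0\le e\}$ is $QV$ by \eqref{eq:volume}, and is $2$ by the scaling of
$k_t$. So in this case the theorem applies with $V=2/Q$. (That an estimate of
the form \eqref{eq:small} passes from one homogeneous norm to another can also
be seen from the equivalence of such norms.)

We do not claim that $K_p(\alpha)$ is optimal. In $\RR^3$, with the euclidean
norm, $p=2$ and $\alpha=1$, it is about $2.57$, while the best constant is~$2$.
\end{remark}

\begin{remark}
The group structure served only to supply \eqref{eq:volume} and
\eqref{eq:heat}. The same proof bounds the operator
\[
f\mapsto\frac{|x|^{-\alpha}}{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2}
\int k_t(x,y)\,f(y)\,dm(y)\,\frac{dt}t
\]
by $K_p(\alpha)$ on any $\sigma$-finite measure space, under two hypotheses. The
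jointly measurable kernels should satisfy $0\le k_t(x,y)\le Mt^{-Q/2}$ and have
integral at most $1$ in each of $x$ and $y$. The measurable function $\absdot$,
with values in $[0,\infty)$, should satisfy $m\{|x|\le R\}\le VR^Q$ for all
$R>0$.
\end{remark}

\section{A logarithmic uncertainty inequality}\label{sec:log}

Following the idea of \cite{Beckner} and \cite{CCR}, we differentiate at
$\alpha=0$. It is convenient to do so in \eqref{eq:dual}. The operator
$\log L^{1/2}$ is defined by the spectral theorem, and $\bar f|f|^{p-2}$ is
taken to be $0$ where $f$ vanishes. The next statement is Theorem~B.

\begin{theorem*}
If $1<p<\infty$ and $f\in C_c^\infty(G)$, then
\[
\int_G(\log|x|)\,|f|^p\,dx
+\Re\int_G(\log L^{1/2}f)\,\bar f\,|f|^{p-2}\,dx
\ge-C_p\norm{f}_p^p\ .
\]
\end{theorem*}

\begin{proof}
We may suppose that $\norm f_p=1$. Put $h=\bar f|f|^{p-2}$, which belongs to
$L^2(G)$. By \eqref{eq:dual}, applied to $|f|$ and $|h|$,
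\begin{equation}\label{eq:diff}
\Re\int_G(L^{-\alpha/2}f)\,h\,dx
\le K_p(\alpha)\Bigl(\int_G|x|^{\alpha p'}|f|^p\,dx\Bigr)^{1/p'}
\end{equation}
for small $\alpha>0$. Both sides equal $1$ when $\alpha=0$, so it is enough to
compare their right derivatives there. As $\log\absdot$ is locally integrable,
dominated convergence shows that the derivative of the right side is
$C_p+\int_G(\log|x|)\,|f|^p\,dx$.

For the left side, \eqref{eq:heat} and Young's inequality give
\[
\norm{e^{-tL}f}_2^2\le\min\bigl\{\norm f_2^2,\ Mt^{-Q/2}\norm f_1^2\bigr\}\ .
\]
Hence, when $\alpha<Q/2$, the integral \eqref{eq:riesz} converges in $L^2(G)$
and agrees with the spectral definition of $L^{-\alpha/2}f$. Let $\mu$ be the
spectral measure of $L$ associated to $f$, so that
$\norm{e^{-tL}f}_2^2=\int e^{-2t\lambda}\,d\mu(\lambda)$. Integrating the
displayed estimate against $t^{-3/4}\,dt$, we find that
$\int\lambda^{-1/4}\,d\mu<\infty$, because $Q\ge1$. Also
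$\int\lambda^2\,d\mu=\norm{Lf}_2^2<\infty$. For $0<\alpha\le1/8$ and
$\lambda>0$,
\[
\Bigl|\frac{\lambda^{-\alpha/2}-1}{\alpha}\Bigr|^2
\le\tfrac14(\log\lambda)^2\max\{1,\lambda^{-1/8}\}
\le C\bigl(\lambda^{-1/4}+\lambda^2\bigr)\ ,
\]
with an absolute constant $C$. By dominated convergence,
$(L^{-\alpha/2}f-f)/\alpha$ tends to $-\log L^{1/2}f$ in $L^2(G)$. The right
derivative of the left side of \eqref{eq:diff} is therefore
$-\Re\int_G(\log L^{1/2}f)\,h\,dx$, and the theorem follows.
\end{proof}

\end{document}
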